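# A short proof of the Takagi–Watanabe subadditivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi and Watanabe proved that a two-dimensional excellent normal $\mathbb Q$-Gorenstein local ring is log terminal if and only if $\mathcal J(\mathfrak{ab})\subseteq\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)$ for all ideals $\mathfrak a,\mathfrak b$. We give a short proof in full generality. We show that every such ring, log terminal or not, satisfies $\mathcal J(\mathfrak{ab})=\mathfrak a\,\mathcal J(\mathfrak b)+\mathfrak b\,\mathcal J(\mathfrak a)$. The proof uses only negative definiteness, duality on a curve, and the theorem on formal functions.

## 1. Introduction

Throughout, $(A,\mathfrak m,k)$ is a two-dimensional excellent normal $\mathbb Q$-Gorenstein local ring. These are the hypotheses of [TW]. The ring need not contain a field, $k$ is arbitrary, and ideals need not be $\mathfrak m$-primary or integrally closed. We write $\mathcal J(\mathfrak a)$ for the multiplier ideal of $\mathfrak a$. The ring $A$ is *log terminal* if $\mathcal J(A)=A$.

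**Theorem A** (Takagi–Watanabe [TW, Theorem 2.2]). *The ring $A$ is log terminal if and only if*
$$\mathcal J(\mathfrak{ab})\subseteq\mathcal J(\mathfrak a)\,\mathcal J(\mathfrak b)\qquad\text{for all ideals }\mathfrak a,\mathfrak b\subseteq A.$$

We deduce it from an identity that does not require $A$ to be log terminal.

**Theorem B.** *For all ideals $\mathfrak a,\mathfrak b\subseteq A$,*
$$\mathcal J(\mathfrak{ab})=\mathfrak a\,\mathcal J(\mathfrak b)+\mathfrak b\,\mathcal J(\mathfrak a).$$

### Previous results

Demailly, Ein and Lazarsfeld [DEL] proved subadditivity on smooth varieties in characteristic zero. Takagi [Ta] and Eisenstein [Ei] extended it to singular $\mathbb Q$-Gorenstein varieties in characteristic zero. Their formulas contain a correction factor, such as the Jacobian ideal, and so do not give Theorem A.

The only earlier proof of Theorem A in full generality that I know is the original one. It uses the theory of rational singularities to turn the inclusion into an inequality between three anti-nef closures. It then proves that inequality by running three computation sequences in parallel.

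Two special cases have other proofs. Hübl and Swanson [HS] treat two-dimensional regular domains. Hsiao [Hs] treats monomial ideals on toric surfaces, and his argument in effect gives Theorem B for those ideals. Shibata [Sh, §4.2] studies the analogous question for a different family of ideals, the $\omega$-multiplier ideals.

### What is new, and what is borrowed

The contribution is the proof of Theorem A through Theorem B. To my knowledge, Theorem B in this generality and the sharp form of Theorem A in §5 are also new.

The method has the following sources.

- Combining a Koszul complex with a vanishing theorem is the standard route to Skoda-type theorems. It goes back to Lipman–Teissier [LT] and Lipman [L2, (2.3)]. The latter contains Theorem B when $A$ is regular and $\mathfrak a=\mathfrak b$.
- Formulas of the same shape for integral closures come from Rees's work on joint reductions [Re]. I also recall joint-reduction formulas of C. D'Cruz, S. Dubey and J. K. Verma for adjoints of products in two-dimensional regular local rings. I have not been able to consult that work, and I claim no novelty for Theorem B when $A$ is regular.
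- Using $H^2=0$ to pass the vanishing of $H^1$ to quotient sheaves is a device from [L1, §7].
- Lemma 1 below is a known case of the vanishing theorem for surfaces; see [Ko, Theorem 10.4]. We include its standard short proof, so that no work is left to a citation.

## 2. Notation and standard facts

With the convention $\mathcal J(0)=0$, the formulas above are trivial if $\mathfrak a$ or $\mathfrak b$ is zero. So let both be nonzero. Choose a common log resolution $f\colon X\to\operatorname{Spec}A$ of $\mathfrak a$, $\mathfrak b$ and $\mathfrak m$. Write $\mathcal O=\mathcal O_X$ and
$$\mathfrak a\mathcal O=\mathcal O(-F),\qquad \mathfrak b\mathcal O=\mathcal O(-G),\qquad \mathfrak m\mathcal O=\mathcal O(-M),\qquad D=\lceil K_X-f^*K_A\rceil .$$
We regard each sheaf $\mathcal O(L)$ as a sheaf of rational functions. By definition,
$$\begin{aligned}
\mathcal J(A)&=H^0(X,\mathcal O(D)), & \mathcal J(\mathfrak a)&=H^0(X,\mathcal O(D-F)),\\
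\mathcal J(\mathfrak b)&=H^0(X,\mathcal O(D-G)), & \mathcal J(\mathfrak{ab})&=H^0(X,\mathcal O(D-F-G)).
\end{aligned}$$
These are nonzero ideals of $A$.

The *exceptional curves* are the components of $M$. They are integral projective curves over $k$. A divisor is *exceptional* if it is supported on them. For a divisor $L$ and an exceptional curve $E$, put $L\cdot E=\deg_k\mathcal O_E(L)$, and extend this $\mathbb Q$-bilinearly. Then $C\cdot E\ge0$ for every prime divisor $C\neq E$. Also $f^*K_A\cdot E=0$, because a multiple of $K_A$ is principal.

We use three textbook facts. None of them involves the type of the singularity.

**(F1) Negative definiteness** [L1, Lemma 14.1]. Every nonzero exceptional $\mathbb Q$-divisor $P$ satisfies $P\cdot P<0$.

**(F2) Duality on a curve.** If $E$ is an exceptional curve and $L$ is a divisor with $(L-K_X-E)\cdot E>0$, then $H^1(E,\mathcal O_E(L))=0$. Indeed, by adjunction and Serre duality this space is dual to $H^0(E,\mathcal O_E(K_X+E-L))$, and a line bundle of negative degree on an integral projective curve has no nonzero sections.

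**(F3) Formal functions** [EGA, 3.2.1 and 4.2.1]. If $\mathcal F$ is coherent, then $H^i(X,\mathcal F)$ is a finite $A$-module whose completion is $\varprojlim_n H^i(nM,\mathcal F|_{nM})$. In particular $H^2(X,\mathcal F)=0$, since $\dim M=1$.

## 3. The proof

**Lemma 1.** $H^1(X,\mathcal O(D))=0$.

*Proof.* By (F3), it suffices to show that $H^1(\mathcal O_Z(D))=0$ for every exceptional divisor $Z\ge0$ with integer coefficients. We use induction on the sum of the coefficients of $Z$. The case $Z=0$ is trivial, so let $Z\ne0$.

Write $D=K_X-f^*K_A+\Delta$, so that the coefficients of $\Delta$ lie in $[0,1)$. Write $Z-\Delta=P-N$, where $P$ and $N$ are effective and have no common component. Then $P$ has the same support as $Z$, and (F1) gives
$$(\Delta-Z)\cdot P=N\cdot P-P\cdot P>0 .$$
Hence $(\Delta-Z)\cdot E>0$ for some component $E$ of $Z$. Put $L=D-Z+E$. Then
$$(L-K_X-E)\cdot E=(\Delta-Z)\cdot E>0,$$
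so $H^1(\mathcal O_E(L))=0$ by (F2). The exact sequence
$$0\to\mathcal O_E(L)\to\mathcal O_Z(D)\to\mathcal O_{Z-E}(D)\to0$$
and the induction hypothesis give $H^1(\mathcal O_Z(D))=0$. $\square$

Now choose any generators $\mathfrak a=(a_1,\dots,a_r)$ and $\mathfrak b=(b_1,\dots,b_s)$. The next lemma is a weighted form of a familiar fact: a matrix with prescribed row sums and column sums exists as soon as the two totals agree.

**Lemma 2.** *The sequence of sheaves*
$$\mathcal O(D)^{\oplus rs}\xrightarrow{\ \psi\ }\mathcal O(D-G)^{\oplus r}\oplus\mathcal O(D-F)^{\oplus s}\xrightarrow{\ \varphi\ }\mathcal O(D-F-G)\to0$$
*is exact, where*
$$\psi(w)=\Bigl(\bigl(\textstyle\sum_j w_{ij}b_j\bigr)_i,\ \bigl(\sum_i a_iw_{ij}\bigr)_j\Bigr),\qquad \varphi(u,v)=\sum_i a_iu_i-\sum_j b_jv_j .$$

*Proof.* Clearly $\varphi\psi=0$. The map $\varphi$ is surjective because the $a_i$ generate $\mathcal O(-F)$.

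To prove $\ker\varphi\subseteq\operatorname{im}\psi$, we work in the stalks at a point $x\in X$. Since the $a_i$ generate $\mathcal O(-F)$ and the $b_j$ generate $\mathcal O(-G)$, there are $\alpha_i\in\mathcal O(F)_x$ and $\beta_j\in\mathcal O(G)_x$ with
$$\textstyle\sum_i a_i\alpha_i=\sum_j b_j\beta_j=1 .$$
Suppose that $\varphi(u,v)=0$. Put $t=\sum_i a_iu_i=\sum_j b_jv_j\in\mathcal O(D-F-G)_x$ and
$$w_{ij}=u_i\beta_j+\alpha_iv_j-t\,\alpha_i\beta_j\ \in\ \mathcal O(D)_x .$$
Then
$$\textstyle\sum_j w_{ij}b_j=u_i+\alpha_it-t\alpha_i=u_i,\qquad \sum_i a_iw_{ij}=t\beta_j+v_j-t\beta_j=v_j .$$
So $\psi(w)=(u,v)$. $\square$

**Proof of Theorem B.** By Lemma 2, the sequence $0\to\ker\psi\to\mathcal O(D)^{\oplus rs}\to\ker\varphi\to0$ is exact. Hence so is
$$H^1(X,\mathcal O(D))^{\oplus rs}\to H^1(X,\ker\varphi)\to H^2(X,\ker\psi).$$
The outer terms vanish by Lemma 1 and (F3). Thus $H^1(X,\ker\varphi)=0$, and $\varphi$ is surjective on global sections. On global sections, $\varphi$ is the map
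$$\mathcal J(\mathfrak b)^{\oplus r}\oplus\mathcal J(\mathfrak a)^{\oplus s}\to\mathcal J(\mathfrak{ab}),\qquad (u,v)\mapsto\textstyle\sum_i a_iu_i-\sum_j b_jv_j ,$$
whose image is $\mathfrak a\,\mathcal J(\mathfrak b)+\mathfrak b\,\mathcal J(\mathfrak a)$. $\square$

**Proof of Theorem A.** Suppose that $A$ is log terminal. Then $1\in H^0(X,\mathcal O(D))$, that is, $D\ge0$. Hence $\mathfrak a\subseteq\mathcal J(\mathfrak a)$ and $\mathfrak b\subseteq\mathcal J(\mathfrak b)$, and Theorem B gives
$$\mathcal J(\mathfrak{ab})=\mathfrak a\,\mathcal J(\mathfrak b)+\mathfrak b\,\mathcal J(\mathfrak a)\subseteq\mathcal J(\mathfrak a)\,\mathcal J(\mathfrak b).$$

For the converse we argue as in [TW]. Taking $\mathfrak a=\mathfrak b=A$ gives $\mathcal J(A)\subseteq\mathcal J(A)^2$. Since $\mathcal J(A)\neq0$, Nakayama's lemma forces $\mathcal J(A)=A$. $\square$

## 4. Comparison with the original proof

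Both proofs start from the definition of $\mathcal J$ on a log resolution. The proof in [TW] then uses:

1. the rationality of log terminal singularities;
2. the Lipman–Giraud correspondence between integrally closed ideals and anti-nef cycles;
3. Lipman's theorem that products of integrally closed ideals on a rational surface singularity are integrally closed;
4. a reduction to an algebraically closed residue field;
5. the factorization of $f$ into point blow-ups of the minimal resolution, and its proximity matrix;
6. an algorithm for anti-nef closures, three supporting claims, and a case analysis comparing three runs of the algorithm.

The proof in §3 uses none of these. It also brings in no deeper input: Lemma 1 is the vanishing statement from which item 1 is usually deduced. Items 2–6 are replaced by Lemma 2 and the cohomology sequences that follow it.

Lemma 2 plays the role of the Koszul complex on a general element of $\mathfrak a$ and a general element of $\mathfrak b$. Because it uses all the generators at once, it needs no general position argument and no extension of the residue field.

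## 5. Two complements

Neither statement in this section is needed for Theorem A. The first measures exactly how far subadditivity fails when $A$ is not log terminal.

**Corollary.** *An element $c\in A$ satisfies $c\,\mathcal J(\mathfrak{ab})\subseteq\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)$ for all ideals $\mathfrak a,\mathfrak b$ if and only if $c\in\mathcal J(A)$.*

*Proof.* If $c\in\mathcal J(A)$, then $c\,\mathfrak a\subseteq\mathcal J(\mathfrak a)$ and $c\,\mathfrak b\subseteq\mathcal J(\mathfrak b)$ by definition. Multiplying the identity of Theorem B by $c$ gives the inclusion.

Conversely, taking $\mathfrak a=\mathfrak b=A$ gives $c\,\mathcal J(A)\subseteq\mathcal J(A)^2$. For every prime divisor $C$ on $X$, it follows that
$$\operatorname{ord}_C(c)\ge\operatorname{ord}_C\mathcal J(A)\ge-\operatorname{coeff}_C D .$$
Hence $c\in H^0(X,\mathcal O(D))=\mathcal J(A)$. $\square$

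**Pairs.** Instead of assuming that $K_A$ is $\mathbb Q$-Cartier, fix an effective $\mathbb Q$-divisor $B$ on $\operatorname{Spec}A$ such that $K_A+B$ is $\mathbb Q$-Cartier. Let $f$ also be a log resolution of $B$, and replace $K_A$ by $K_A+B$ throughout. The proof of Lemma 1 does not require $\Delta$ to be exceptional, so every argument above is unchanged. Theorems A and B and the Corollary therefore hold for the multiplier ideals $\mathcal J((A,B);\mathfrak a)$, with "log terminal" read as "$(A,B)$ is klt".
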